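# Stable variational integration of non-entangling dynamics from a restriction-independent discrete action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-dependent entanglement can be witnessed by comparing a quantum evolution with its restriction to separable states. Offen *et al.* observed in one numerical example that discretizing the action before restricting it is unstable, and they recommended the opposite order. We prove that both orders can fail, and we construct a discretization that does not. For the exchange interaction, the discretize-first midpoint rule with step $h$ breaks down at time $(2/\gamma+o(1))\ln(1/h)$ for every nonstationary product state, with $\gamma$ in closed form. The restrict-first rule obeys the same law for certain non-interacting qubits. We then add a step of zero duration to the unrestricted discrete action. After restriction to any smooth complex cone of states, and for any Hamiltonian, this gives symplectic methods of every even order $n$. Their parasitic component stays $O(h^{n+1})$ and their energy error stays $O(h^n)$ up to times $\exp(c/\sqrt h)$. For separable states of any number of parties, the methods can be chosen explicit.

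## I. Introduction

A process may use entanglement even when its input and output are product states. To detect this, Sperling and Walmsley restricted the principle of stationary action to product states and obtained the separability Schrödinger equations (SSE) [1]. These nonlinear equations usually have to be solved numerically.

Offen, Wembe, Ares, Sperling, and Ober-Blöbaum [2] proposed to discretize the action itself, either before or after restricting it. Discretizing first is attractive because one discrete action then serves all restrictions. In their experiment with the exchange interaction, however, only the restrict-first scheme was stable. They gave no proof or growth rate for the instability. A related question of ordering has been analyzed on finite time intervals for residual-minimizing schemes [3].

Variational integrators for Lagrangians linear in the velocities are known to carry parasitic modes [4,5]. Remedies include degenerate discrete Lagrangians for special coordinates [4] and projections [5]. For particular phase spaces, such as products of Bloch spheres, there are implicit symplectic methods without such modes [6].

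Two earlier constructions are closest to ours, and the idea of rotating the unwanted mode is taken from them. Tao [7] binds two copies of a canonical phase space by a rotation and derives error bounds for integrable problems over polynomial times. Burby, Hirvijoki, and Leok [8] use a nonresonant rotation on exact symplectic manifolds and obtain an adiabatic invariant as a formal power series. Both constructions start from the phase space on which the motion takes place, so the restriction must come first.

Here we first identify the mechanism of the instability and prove a sharp breakdown law for both schemes of Ref. [2]. We then show that a single quadratic action on Hilbert space, chosen without knowledge of the restriction, is stable after every smooth complex restriction. It can have any even order, and its stability holds over exponentially long times without an integrability assumption. All results are analytical.

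## II. Restricted quantum dynamics and discrete actions

Let $\hat H$ be Hermitian on a finite-dimensional Hilbert space $\mathcal H$, and set $\hbar=1$. A *restriction* is a closed complex submanifold $\mathcal M\subset\mathcal H\setminus\{0\}$ that is invariant under multiplication by nonzero complex numbers. Examples are product states for any partition, bosonic states $a^{\otimes N}$, and Slater determinants.

Let $P_\Psi$ be the orthogonal projector onto $T_\Psi\mathcal M$, so that $P_\Psi\Psi=\Psi$. Restricting the Lagrangian $L=-\operatorname{Im}\langle\Psi|\dot\Psi\rangle-\langle\Psi|\hat H|\Psi\rangle$ to $\mathcal M$ gives

$$\dot\Psi=f(\Psi):=-iP_\Psi\hat H\Psi .\tag{1}$$

We denote its flow by $\varphi_t$. For product states, Eq. (1) is the SSE with the global phase retained.

Our discrete actions are sums of *links* between consecutive states $u$ and $v$,

$$\ell_{\tau,\kappa}(u,v)=-\operatorname{Im}\langle u|v\rangle-\tau U(u,v)+\frac\kappa2\|v-u\|^2 .\tag{2}$$

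We allow two quadratures:

- The midpoint rule has $U=\langle m|\hat H|m\rangle$ with $m=(u+v)/2$. We then set $m_u=m_v=m$.
- The trapezoidal rule has $U=\frac12(\langle u|\hat H|u\rangle+\langle v|\hat H|v\rangle)$. We then set $m_u=u$ and $m_v=v$.

The discretize-first scheme of Ref. [2] consists of midpoint links $\ell_{h,0}$ with all states in $\mathcal M$.

Take gradients with respect to $\operatorname{Re}\langle\cdot|\cdot\rangle$. A restricted link has momenta $p_u=-P_u\nabla_u\ell$ and $p_v=P_v\nabla_v\ell$. The action is stationary exactly when adjacent links assign the same momentum to their common state [9]. The continuous momentum is $-i\Psi$, so we write $p=-i(\Psi+\chi)$ and call $\chi\in T_\Psi\mathcal M$ the *defect*. Differentiating Eq. (2) yields

$$\begin{aligned}\chi_u&=P_u\big[(1+i\kappa)(v-u)+i\tau\hat Hm_u\big],\\ \chi_v&=-P_v\big[(1-i\kappa)(v-u)+i\tau\hat Hm_v\big].\end{aligned}\tag{3}$$

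For small $\tau$ and $\chi_u$, the implicit function theorem gives a unique $v\in\mathcal M$ near $u$, and we always take this solution. Each link thus defines a real-analytic map $(u,\chi_u)\mapsto(v,\chi_v)$. The smallness condition is uniform over the compact set of unit vectors in $\mathcal M$. As in Ref. [2], the iteration starts from the continuous momentum, that is, from $\chi_0=0$.

Two conservation laws are exact. First, $d\ell=\operatorname{Re}\langle p_v|dv\rangle-\operatorname{Re}\langle p_u|du\rangle$, and homogeneity gives $2\ell=\operatorname{Re}\langle p_v|v\rangle-\operatorname{Re}\langle p_u|u\rangle$. Every link therefore preserves the one-form

$$\Theta=\operatorname{Re}\langle p|d\Psi\rangle-\tfrac12d\operatorname{Re}\langle p|\Psi\rangle=-\operatorname{Im}\big\langle\Psi+\tfrac\chi2\big|d\big(\Psi+\tfrac\chi2\big)\big\rangle+\tfrac14\operatorname{Im}\langle\chi|d\chi\rangle,\tag{4}$$

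and with it the symplectic form $d\Theta$. Second, let $\hat B$ be Hermitian and commute with $\hat H$, and suppose that $e^{-is\hat B}$ preserves $\mathcal M$. The links are invariant under this group, so they conserve

$$Q_B=\operatorname{Re}\langle\Psi+\chi|\hat B|\Psi\rangle .\tag{5}$$

The choice $\hat B=\hat1$ is always allowed.

## III. Breakdown of the variational midpoint rule

For the midpoint link $\ell_{h,0}$, put $w=v-u+ih\hat Hm$. Equation (3) gives $\chi_u+\chi_v=-(P_v-P_u)w$. Write $(u,\chi_u)=(\Psi,\chi)$, and let $r=(1-P_\Psi)\hat H\Psi$. To first order in $(h,\chi)$, we have $v-u=\chi+hf$ and $w=\chi+ihr$. Hence

$$\chi_v=-\chi-h\big(dP[f]\chi+iW\chi\big)-ih^2Wf+O(\|\chi\|^2+h^2\|\chi\|+h^3),\tag{6}$$

where $dP[\xi]$ is the derivative of $P$ along $\xi$, and $W\xi=dP[\xi]r$.

Since $P^2=P$, the Hermitian operator $dP[\xi]$ exchanges tangent and normal vectors. For tangent $\xi$ and $\eta$,

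$$\langle\eta|W\xi\rangle=\langle\mathrm{II}(\xi,\eta)|\hat H\Psi\rangle,\tag{7}$$

where $\mathrm{II}(\xi,\eta)=dP[\xi]\eta$ is the second fundamental form of $\mathcal M$. This form is complex bilinear, so $W$ is antilinear. For product states, $r$ is the entangling part of $\hat H\Psi$. The part of the dynamics that the restriction discards therefore acts on the alternating mode as a squeezing term.

In both examples below, symmetry reduces the scheme exactly to a smooth family of maps near $0\in\mathbb C^2$ with

$$T_h(x)=-x-hAx-h^2x_*+O(|x|^2+h^2|x|+h^3),\qquad T_0\circ T_0=\mathrm{id}.\tag{8}$$

Here $x_*$ is real and nonzero. The real-linear map $A$ is given by two real $2\times2$ matrices through

$$\operatorname{Re}Ax=-A_-\operatorname{Im}x,\qquad \operatorname{Im}Ax=A_+\operatorname{Re}x .$$

Its eigenvalues solve $\det(\lambda^2+A_-A_+)=0$. Appendix A proves the following statement.

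**Lemma.** Suppose that the largest real part $\gamma$ of these eigenvalues is positive, that $\det A_+\ne0$, and that $x_*$ is not an eigenvector of $A_-A_+$. Then, for every sufficiently small fixed $\delta>0$, the first time $t_*=jh$ with $|T_h^j(0)|\ge\delta$ satisfies

$$t_*=\Big(\frac2\gamma+o(1)\Big)\ln\frac1h\qquad(h\to0).\tag{9}$$

At this time, consecutive states differ by an amount of order $\delta$, while the exact solution moves by $O(h)$ per step. The error has thus reached a size independent of $h$.

### A. Exchange interaction

Let $\hat H(a\otimes b)=b\otimes a$ on two qubits. Write $\Psi=\omega\,a\otimes b$ with $\omega\in\mathbb C$, unit vectors $a,b$, and $q=\langle a|b\rangle\ge0$. Set $\sigma=1-q^2$. The state is stationary up to a phase exactly when $\sigma\in\{0,1\}$.

**Result 1.** For every unit initial state with $0<\sigma<1$, the defect of the discretize-first midpoint rule reaches size $\delta$ at the time (9), where

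$$\gamma^2=\begin{cases}\frac14\big[3\sigma^2-2+2(1-\sigma)\sqrt{1+2\sigma}\,\big],&\sigma\le8/9,\\[3pt] \frac12\big[3\sigma^2-2+\sqrt{\sigma^3(9\sigma-8)}\,\big],&\sigma\ge8/9,\end{cases}\tag{10}$$

and $\gamma>0$.

To prove this, define $a^\perp=(b-qa)/\sqrt\sigma$ and $b^\perp=(a-qb)/\sqrt\sigma$. An orthonormal tangent frame is

$$E_0=\frac{\omega}{|\omega|}\,a\otimes b,\qquad E_\pm=\frac{\omega}{|\omega|}\,\frac{a^\perp\otimes b\pm a\otimes b^\perp}{\sqrt2}.$$

The scheme commutes with the joint $U(2)$ action on both qubits. The orbits of this action are labeled by $\|\Psi\|$, $\sigma$, and the three frame components of $\chi$. The scheme also commutes with the swap, which reverses only the $E_-$ component. That component therefore stays zero, and $\chi=\alpha E_0+\nu E_+$.

The $U(2)$ charges (5) form a conserved Hermitian matrix. At $\chi=0$, it equals $\|\Psi\|^2(|a\rangle\langle a|+|b\rangle\langle b|)$, with trace $2\|\Psi\|^2$ and determinant $\|\Psi\|^4\sigma$. Fixing the trace and determinant thus makes $\|\Psi\|$ and $\sigma$ smooth functions of small $x=(\alpha,\nu)$. We obtain a closed map $T_h(x)$. It is an involution at $h=0$, because $\ell_{0,0}$ is antisymmetric.

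Along Eq. (1), we can take $\dot a=-iqb$, $\dot b=-iqa$, and $\dot\omega=iq^2\omega$. Then $\dot a^\perp=-iqb^\perp$ and $\dot b^\perp=-iqa^\perp$. For $\|\Psi\|=1$ and $g=q\sqrt{2\sigma}$, this gives

$$f=\dot E_0=-i(q^2E_0+gE_+),\qquad P\dot E_+=-i(gE_0-q^2E_+).$$

Moreover, $r=\sigma\omega\,a^\perp\otimes b^\perp$, $\mathrm{II}(E_+,E_+)=\omega\,a^\perp\otimes b^\perp$, and $\mathrm{II}(E_+,E_-)=\mathrm{II}(E_0,\cdot)=0$. Equation (7) yields $W\chi=\sigma\bar\nu E_+$.

The components of Eq. (6) in the frame at $v$ now take the form (8), with $(Ax)_k=\langle\dot E_k|\chi\rangle+i\langle E_k|W\chi\rangle$. Explicitly,

$$Ax=i\begin{pmatrix}q^2\alpha+g\nu\\ g\alpha-q^2\nu+\sigma\bar\nu\end{pmatrix},\qquad A_\pm=\begin{pmatrix}q^2&g\\ g&-q^2\pm\sigma\end{pmatrix},\qquad x_*=\begin{pmatrix}0\\-\sigma g\end{pmatrix}.$$

We have $\det A_+=-q^2\neq0$. Also $(A_-A_+)_{12}=g\sigma\ne0$, so $x_*$ is not an eigenvector. The characteristic equation is

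$$\lambda^4+(2-3\sigma^2)\lambda^2+(1-\sigma)^2(1+2\sigma)=0 .$$

As a quadratic in $\lambda^2$, it has discriminant $\sigma^3(9\sigma-8)$. Its roots $\lambda^2$ are nonreal for $\sigma<8/9$ and positive for $8/9\le\sigma<1$. In both cases $\gamma>0$. Using $(\operatorname{Re}\lambda)^2=\frac12(|\lambda^2|+\operatorname{Re}\lambda^2)$ gives Eq. (10), and the lemma completes the proof.

For the state $|0\rangle\otimes(|0\rangle+|1\rangle)/\sqrt2$ considered in Ref. [2], the rate is $\gamma=\frac14\sqrt{4\sqrt2-5}\approx0.20$.

### B. Non-interacting qubits

The stability argument for the restrict-first scheme in Ref. [2] assumes that the coefficient of the velocities in the Lagrangian is linear. After restriction, however, the kinetic term is $-\|b\|^2\operatorname{Im}\langle a|\dot a\rangle-\|a\|^2\operatorname{Im}\langle b|\dot b\rangle$, whose coefficients are cubic. This is enough to cause an instability.

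**Result 2.** Let $\hat H=K\otimes\hat1+\hat1\otimes K$, with the real matrix

$$K=\begin{pmatrix}k&\beta\\ \beta&l\end{pmatrix},\qquad \beta>0,\qquad\beta^2<kl<\tfrac43\beta^2 .$$

The exchange-symmetric solution of the restrict-first midpoint rule that starts at $a=b=|0\rangle$ breaks down according to Eq. (9), with some $\gamma>0$.

For the proof, note that the derivatives of the action with respect to $a$ and $b$ coincide when $a=b$. It suffices to treat half of the reduced discrete Lagrangian,

$$\operatorname{Re}\langle\vartheta(m)|\Delta\rangle-h\|m\|^2\langle m|K|m\rangle,\qquad\vartheta(a)=-i\|a\|^2a .$$

Here $u,v\in\mathbb C^2$ are consecutive values of $a$, and $\Delta=v-u$. Define the defect by $p=\vartheta(a)-i\chi$. Since $p_u+p_v=2\vartheta(m)$ and $\vartheta$ is cubic,

$$\chi_u+\chi_v=-\tfrac12\|\Delta\|^2m-\operatorname{Re}\langle m|\Delta\rangle\,\Delta .\tag{11}$$

Linearizing $p_u$ at a unit vector $a$ gives $\Delta=G^{-1}\chi+h\dot a$, where $G=1+|a\rangle\langle a|$ and $\dot a=-iKa$. In particular, the step is locally unique.

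We reduce by the torus generated by $1$ and $K$. At $\chi=0$, its charges are $\|a\|^4$ and $\|a\|^2\langle a|K|a\rangle$. They are local coordinates on the space of torus orbits, since $|0\rangle$ is not an eigenvector of $K$. Let $x$ be the components of $\chi$ in the frame obtained by orthonormalizing $(a,Ka)$. As before, we get a closed map $T_h(x)$ that is an involution at $h=0$.

The frame moves with $e^{-itK}$, so Eq. (11) gives Eq. (8) with

$$A\chi=iK\chi+\operatorname{Re}\langle\dot a|G^{-1}\chi\rangle\,a+\operatorname{Re}\langle a|G^{-1}\chi\rangle\,\dot a .$$

In components,

$$A_-=\begin{pmatrix}3k/2&2\beta\\ \beta&l\end{pmatrix},\qquad A_+=\begin{pmatrix}k/2&\beta\\ \beta/2&l\end{pmatrix},\qquad x_*=\frac{k^2+\beta^2}2\begin{pmatrix}1\\0\end{pmatrix}.$$

Now $\det(A_-A_+)=\frac14(3kl-4\beta^2)(kl-\beta^2)<0$. Hence $A_+$ is invertible and $A_-A_+$ has exactly one negative eigenvalue, $-\gamma^2$. Finally, $(A_-A_+)_{21}=\beta(k+l)/2\ne0$, so the lemma applies. For example, $(k,\beta,l)=(2,3,5)$ gives $\gamma^2=\sqrt{1061/2}-23$.

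Neither order of operations is therefore stable in general, and a smaller step postpones the failure only logarithmically.

## IV. A discrete action that is stable under restriction

The antilinear term in Eq. (6) accumulates because it commutes with the parasitic multiplier $-1$. It does not commute with a nonreal multiplier. The $\kappa$ term in Eq. (2) produces such a multiplier, much as Wilson's term displaces the doubled modes of lattice fermions [10]. We place it in a separate link of zero duration, where it costs no accuracy.

### A. Construction

Choose an angle $\theta$ such that, for some $c_\theta>0$,

$$|e^{ik\theta}-1|\ge c_\theta/|k|\qquad\text{for all integers }k\ne0 .\tag{12}$$

This holds whenever $\theta/2\pi$ is a quadratic irrational, for instance for $\theta=\pi(3-\sqrt5)$. Set $\kappa=\cot(\theta/2)$, and let $R$ be the map of the link $\ell_{0,\kappa}$. By Eq. (3), $R$ fixes every point $(\Psi,0)$. Since $-(1-i\kappa)/(1+i\kappa)=e^{i\theta}$, it also satisfies

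$$\chi_v=e^{i\theta}\chi_u+O(\|\chi_u\|^2),\qquad v+\tfrac12\chi_v=u+\tfrac12\chi_u+O(\|\chi_u\|^2).\tag{13}$$

Thus $R$ rotates the defect by the same angle on every $\mathcal M$.

Let $S_\tau$ be the map of $\ell_{\tau,0}$, with either quadrature. Using the triple-jump composition [11], define for even $n$

$$G^{(2)}_h=S_{h/2}\circ S_{h/2},\qquad G^{(n+2)}_h=G^{(n)}_{c_nh}\circ G^{(n)}_{(1-2c_n)h}\circ G^{(n)}_{c_nh},\qquad c_n=\frac1{2-2^{1/(n+1)}} .$$

Our method is

$$F_h=R\circ G_h^{(n)} .\tag{14}$$

Its action is the sum of the corresponding links and contains no reference to $\mathcal M$. For $n=2$, it reads

$$\sum_j\Big[\ell_{h/2,0}(\Psi_j,\Psi_j')+\ell_{h/2,0}(\Psi_j',\Psi_j'')+\ell_{0,\kappa}(\Psi_j'',\Psi_{j+1})\Big].$$

With the midpoint quadrature, this is the unstable action of Ref. [2] with one extra link after every second step.

We claim that

$$F_h(\Psi,0)=(\varphi_h\Psi,0)+O(h^{n+1}).\tag{15}$$

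Equation (3) gives $S_{-\tau}\circ S_\tau=\mathrm{id}$ and $S_\tau(\Psi,0)=(\varphi_\tau\Psi,0)+O(\tau^2)$. Each $G=G^{(n)}$ therefore satisfies $G_0=\mathrm{id}$ and $G_{-h}\circ G_h=\mathrm{id}$.

Suppose that $G_h(\Psi,0)=(\varphi_h\Psi,0)+h^ke(\Psi)+O(h^{k+1})$. Since $DG_h=\mathrm{id}+O(h)$, a composition with steps $s_ih$ has leading error $\sum_is_i^k\,h^ke$. Applied to $G_{-h}\circ G_h$, this shows that $e=0$ whenever $k$ is even. The odd term $k=n+1$ cancels in the triple jump, because $2c_n^{n+1}+(1-2c_n)^{n+1}=0$. Induction proves Eq. (15) for $G_h^{(n)}$. It carries over to $F_h$ because $R$ fixes the points with $\chi=0$.

### B. Long-time stability

**Result 3 (main theorem).** Fix $\hat H$, a restriction $\mathcal M$, an even $n\ge2$, and $\theta$ satisfying Eq. (12). There are constants $c,C,h_0>0$ with the following property. For $0<h\le h_0$ and every unit vector $\Psi_0\in\mathcal M$, the iterates $(\Psi_j,\chi_j)=F_h^j(\Psi_0,0)$ exist for

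$$jh\le\exp(c/\sqrt h),$$

and throughout this interval they satisfy

$$\|\chi_j\|+\big|\|\Psi_j\|-1\big|\le Ch^{n+1},\tag{16}$$

$$\|\Psi_{j+1}-\varphi_h(\Psi_j)\|\le Ch^{n+1},\tag{17}$$

$$\big|\langle\Psi_j|\hat H|\Psi_j\rangle-\langle\Psi_0|\hat H|\Psi_0\rangle\big|\le Ch^n .\tag{18}$$

The proof is given in Appendix B. By Eq. (17) and Gronwall's inequality, every time window of fixed length in this interval follows an exact solution of Eq. (1) to within $O(h^n)$. By Eqs. (5) and (16), the expectation value of every symmetry generator $\hat B$ is conserved to within $O(h^{n+1})$.

For the exchange interaction, we also obtain a global error bound. Put $\mu=|a\rangle\langle a|+|b\rangle\langle b|$. The formulas of Sec. III A give

$$f(\Psi)=-i\Omega\Psi,\qquad\Omega=\mu\otimes\hat1+\hat1\otimes\mu-(3-\det\mu)\hat1 .$$

The matrix $\mu$ is constant along exact solutions, and it varies by $O(h^{n+1})$ along the numerical one. Equation (17) becomes $\Psi_{j+1}=e^{-ih\Omega_0}\Psi_j+O(h^{n+1})$ with a fixed unitary. Summing the errors yields

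$$\|\Psi_j-\varphi_t(\Psi_0)\|\le C\,t\,h^n,\qquad t=jh\le\exp(c/\sqrt h).$$

The solution thus remains accurate up to times of order $h^{-n}$, compared with $\ln(1/h)$ in Result 1.

### C. Explicit form for separable states

With the trapezoidal quadrature, the first line of Eq. (3) becomes

$$P_uv=\xi:=u+\frac{\chi_u-i\tau P_u\hat Hu}{1+i\kappa},$$

whose right-hand side is known. For $u=a_1\otimes\cdots\otimes a_N$, decompose

$$\xi=\alpha u+\sum_{k=1}^Na_1\otimes\cdots\otimes\xi_k\otimes\cdots\otimes a_N,\qquad\xi_k\perp a_k .$$

Tensors with two or more factors $\xi_k$ are normal to $\mathcal M$ at $u$. The solution, an instance of the orthographic retraction [12], is therefore

$$v=\alpha\bigotimes_{k=1}^N\Big(a_k+\frac{\xi_k}\alpha\Big),$$

where $\alpha$ is close to $1$. The second line of Eq. (3) then gives $\chi_v$ directly.

No nonlinear system has to be solved. Each link $S_\tau$ needs one new evaluation of $P_\Psi\hat H\Psi$, and $R$ needs none.

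## V. Conclusion

The instability observed in Ref. [2] is driven by the entangling part of the Hamiltonian, acting through the curvature of the set of product states. For the exchange interaction, it affects every nonstationary initial state. Restricting first does not remove parasitic growth in general. One additional link of zero duration makes the discretize-first approach stable over exponentially long times, at any even order and for every smooth complex restriction.

The theorem is asymptotic in $h$, and we have not estimated how its constants depend on the number of parties. Symplecticity holds on the space of pairs $(\Psi,\chi)$. Singular restrictions, such as states of Schmidt rank at most two, and time-dependent Hamiltonians are not covered.

## Appendix A: Proof of the breakdown law

On real vectors, $A^2=-A_-A_+$, so $x_*$ and $A^2x_*$ span $\mathbb R^2$. Since $\det A_+\neq0$, $A$ maps $\mathbb R^2$ onto $i\mathbb R^2$. Hence $x_*$ lies in no proper invariant subspace of $A$. Split $\mathbb C^2=X_1\oplus X_2$, where $X_1$ is the real spectral subspace for $\operatorname{Re}\lambda=\gamma$ and $X_2$ belongs to the remaining eigenvalues. Then $x_*$ has a nonzero $X_1$ component.

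By Eq. (8), $T_h$ has a fixed point $x_h=-h^2x_*/2+O(h^3)$, with $DT_h(x_h)=-1-hA+O(h^2)$. In the variable $\xi=x-x_h$, the difference $T_h^2-\mathrm{id}$ vanishes both at $h=0$ and at $\xi=0$. A double step is therefore

$$\xi'=\xi+2h\big[A\xi+O(h|\xi|+|\xi|^2)\big],$$

and the orbit starts at $\xi=h^2x_*/2+O(h^3)$.

Fix $\gamma'<\gamma$ above the real parts of the eigenvalues on $X_2$. For $0<\epsilon\le\min(\gamma,\gamma-\gamma')/4$, choose inner products with

$$\big|(\xi_1,A\xi_1)-\gamma|\xi_1|^2\big|\le\epsilon|\xi_1|^2,\qquad(\xi_2,A\xi_2)\le\gamma'|\xi_2|^2 .$$

Choose $\Lambda\ge1$ so that the initial point lies in the cone $|\xi_2|\le\Lambda|\xi_1|$ for all small $h$. There is a $\delta_\epsilon>0$ such that, inside this cone and for $|\xi|\le\delta_\epsilon$ and small $h$,

$$1+2h(\gamma-2\epsilon)\le\frac{|\xi_1'|}{|\xi_1|}\le1+2h(\gamma+2\epsilon),\qquad|\xi_2'|\le(1+2h\gamma')|\xi_2|+2h\epsilon|\xi_1| .$$

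These inequalities keep the orbit in the cone. It grows from size $h^2$ to any fixed size below $\delta_\epsilon$ in time $2\ln(1/h)/(\gamma+O(\epsilon))+O(1)$.

Fix one admissible $\epsilon_0$, and take $\delta$ small compared with $\delta_{\epsilon_0}$. For any smaller $\epsilon$, the estimate for $\epsilon_0$ shows that any remaining growth from $\delta_\epsilon$ to $\delta$ takes a time bounded independently of $h$. Odd iterates are comparable in size to the adjacent even ones. Letting $h\to0$ and then $\epsilon\to0$ proves Eq. (9).

## Appendix B: Proof of the main theorem

We combine iterated averaging in the manner of Neishtadt [13], Rüssmann's small-divisor estimate [14], and Kruskal's loop integral [15]. All constants are independent of $h$, $j$, and $\Psi_0$.

### 1. Coordinates

Let $\Sigma$ be the compact set of unit vectors in $\mathcal M$. The nearest-point projection $\Pi$ onto $\mathcal M$ is analytic near $\Sigma$. Near $\chi=0$, we use the coordinates

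$$y=\Pi(\Psi+\chi/2),\qquad z=P_y\chi/2 .$$

They agree with $(\Psi+\chi/2,\chi/2)$ to first order in $\chi$. Since $F_0=R$, Eqs. (13) and (15) show that $F_h$ maps $(y,z)$ to

$$(y',z')=(\varphi_hy,\,e^{i\theta}z)+O(h^{n+1}+h\|z\|+\|z\|^2).\tag{B1}$$

We extend this map to a neighborhood of $\Sigma\times\{0\}$ in $\mathcal H\times\mathcal H$. Write $(Y,Z)=(y+\nu_1,z+\nu_2)$, with $y=\Pi Y$ and $z=P_yZ$, and define

$$F(Y,Z)=\big(y'+(1-P_{y'})\nu_1,\;z'+e^{i\theta}(1-P_{y'})\nu_2\big).$$

The projection $(Y,Z)\mapsto(y,z)$ intertwines $F$ with $F_h$. Thus $F$ preserves the pullback of $\Theta$, which we again call $\Theta$. By Eq. (B1) and analyticity,

$$\begin{aligned}Y'&=Y+a_h(Y)+O(h\|Z\|+\|Z\|^2),\qquad a_h=O(h),\\ Z'&=e^{i\theta}Z+O(h^{n+1}+h\|Z\|+\|Z\|^2).\end{aligned}\tag{B2}$$

Now regard $\mathcal H$ as a real space and complexify it. The estimates (B2) express the vanishing of Taylor coefficients, so they persist on a complex neighborhood.

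Set $Z=h\zeta$, and let $\rho_s(Y,\zeta)=(Y,e^{is}\zeta)$, where $e^{is}$ denotes the complexified rotation. Use the maximum of the norms of the two components, and let $\|\cdot\|_r$ be the supremum over

$$D_r=\{\operatorname{dist}(Y,\Sigma)<r,\ \|\zeta\|<r\}.$$

For a vector function $g$, put $g^s=\rho_{-s}\circ g\circ\rho_s$, and let $\bar g$ be its mean over $s\in[0,2\pi]$. For some fixed $r_0\le1$, Eq. (B2) gives

$$F=\rho_\theta\circ(\mathrm{id}+g),\qquad\|g\|_{r_0}=O(h),\qquad\|(g-\bar g)_Y\|_{r_0}=O(h^2).\tag{B3}$$

### 2. Averaging

Suppose that $\|g\|_r\le\eta$ and $\|g-\bar g\|_r\le\epsilon$, with $r\le r_0$. Expand $g^s-\bar g=\sum_{k\ne0}g_ke^{iks}$. For $|\operatorname{Im}s|\le\delta$, the map $\rho_s$ sends $D_{r-\delta}$ into $D_r$. Parseval's identity on $\operatorname{Im}s=\pm\delta$ gives $\sum_k\|g_k\|^2e^{2|k|\delta}\le C\epsilon^2$ pointwise on $D_{r-\delta}$.

By Eq. (12), the points $e^{ik\theta}$ with $|k|\le M$ are at least $c_\theta/(2M)$ apart. Ordering them by their distance from $1$ gives $\sum_{0<|k|\le M}|e^{ik\theta}-1|^{-2}\le CM^2$. Summing over blocks of length $1/\delta$ then yields

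$$\sum_{k\ne0}e^{-2|k|\delta}|e^{ik\theta}-1|^{-2}\le C\delta^{-2}.$$

By the Cauchy–Schwarz inequality, $u=\sum_{k\ne0}g_k/(e^{ik\theta}-1)$ satisfies

$$u^\theta-u=g-\bar g,\qquad\|u\|_{r-\delta}\le C_0\epsilon/\delta .\tag{B4}$$

The estimate also applies to each of the two components separately.

The conjugacy $F\circ(\mathrm{id}+u)=(\mathrm{id}+u)\circ\rho_\theta\circ(\mathrm{id}+g_+)$ is equivalent to

$$g_+=\bar g+\big[g\circ(\mathrm{id}+u)-g\big]-\big[u^\theta\circ(\mathrm{id}+g_+)-u^\theta\big].$$

Assume that $2\eta\le\delta$ and $3C_0\epsilon\le\delta^2$. Cauchy's estimates give $\|Dg\|\le\eta/\delta$ and $\|Du^\theta\|\le C_0\epsilon/\delta^2$ on $D_{r-2\delta}$. The right-hand side is therefore a contraction of the ball $\|g_+\|_{r-3\delta}\le2\eta$. Its fixed point obeys

$$\|g_+-\bar g\|_{r-3\delta}\le3C_0\eta\epsilon/\delta^2 .\tag{B5}$$

Take $\eta=C_1h$, with $\|g\|_{r_0}\le\eta/2$. Apply one step with $\delta=r_0/12$. By Eqs. (B3)–(B5), it has $u=O(h)$ and $u_Y=O(h^2)$, and it reduces $\epsilon$ to $O(h^2)$.

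Next apply $\lfloor r_0/(12\delta)\rfloor$ steps with $\delta=\sqrt{12C_0\eta}$. The bound (B5) is now $\epsilon/4$. Each step thus halves $\epsilon$, and $\|g\|\le\eta/2+O(h^2)\le\eta$ persists. By Eq. (B4), the displacements $u$ of these steps sum to $O(h^{3/2})$.

Let $V=\mathrm{id}+v$ be the composition of all these transformations. It is real on real arguments. On $D_{r_0/2}$, we have

$$F\circ V=V\circ\tilde F,\qquad\tilde F=\rho_\theta\circ(\mathrm{id}+e)+O(\epsilon_*),\qquad\epsilon_*=\exp(-c'/\sqrt h),\tag{B6}$$

$$v_Y=O(h^{3/2}),\qquad v_\zeta=O(h).\tag{B7}$$

Here $c'>0$, and $e=O(h)$ commutes with all $\rho_s$.

Below we shrink the radius by fixed factors finitely many times. The same bounds then hold for derivatives, and $V$ is invertible. The form $\tilde\Theta=V^*\Theta$ is bounded together with its derivatives, and $\tilde F$ preserves it exactly.

### 3. Location of the set $\zeta=0$

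Let $b(Y)=hv_\zeta(Y,0)$ be the $Z$ component of $V(Y,0)$. By Eq. (B7), $b=O(h^2)$. Rotational symmetry gives $e_\zeta(Y,0)=0$. Evaluating Eq. (B6) at $(Y,0)$ and using Eq. (B2), we find

$$b\big(Y+O(h)\big)=e^{i\theta}b(Y)+O\big(h^{n+1}+h\|b(Y)\|\big).$$

Since $1-e^{i\theta}$ is invertible, Cauchy's estimate yields $\|b\|_{r/2}\le C_r(h\|b\|_r+h^{n+1})$. After $n-1$ repetitions, $b=O(h^{n+1})$.

Now take a real point $(y,z)$ of the original phase space with $z=O(h^2)$ and $\|y\|=1+O(h^2)$. Write $(y,z/h)=V(\tilde w)$, with $\tilde w=(\tilde y,\tilde z/h)$. Then

$$z=\tilde z+O(h\|\tilde z\|+h^{n+1}).\tag{B8}$$

### 4. Bound on the defect

Define $J(\tilde w)=\frac1{2\pi}\oint\tilde\Theta$, where the integral runs over the loop $s\mapsto\rho_s\tilde w$. By Eq. (B6), the loops $\tilde F(\rho_s\tilde w)$ and $\rho_s\tilde F(\tilde w)$ are $O(\epsilon_*)$-close in $C^1$. The invariance of $\tilde\Theta$ gives

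$$J(\tilde F\tilde w)=J(\tilde w)+O(\epsilon_*).\tag{B9}$$

To evaluate $J$, apply Stokes' theorem to the disc $\lambda\mapsto V(\tilde y,\lambda\tilde z/h)$, $|\lambda|\le1$. In the unscaled variables $(Y,Z)$, this disc lies within $O(h)$ of $(y,0)$. By Eq. (B7), its two coordinate tangent vectors are $(0,\tilde z)$ and $(0,i\tilde z)$, up to $O(\sqrt h\|\tilde z\|)$. By Eq. (4), $d\Theta$ at $(y,0)$ takes the value $2\|P_y\tilde z\|^2$ on this pair. Thus

$$J=\|P_y\tilde z\|^2+O(\sqrt h\|\tilde z\|^2).$$

Using Eq. (B8) and $P_yz=z$, we obtain

$$\tfrac12\|z\|^2-Ch^{2n+2}\le J\le2\|z\|^2+Ch^{2n+2}.\tag{B10}$$

We now argue by induction from $z_0=0$. If $\|z_k\|\le h^2$ for all $k<j$, then $z_j=O(h^2)$ by Eq. (B1). Conservation of $Q_1$ gives $\|y_j\|=1+O(h^2)$. Equations (B9) and (B10) therefore apply up to step $j$, and

$$\|z_j\|^2\le C(h^{2n+2}+j\epsilon_*).$$

For $j\le\epsilon_*^{-1/2}$ and small $h$, this gives $\|z_j\|\le Ch^{n+1}\le h^2$, which closes the induction. Any $c<c'/2$ is admissible. Equation (16) follows from this bound and the conservation of $Q_1$. Equation (17) follows from Eq. (B1), since $\Psi_j=y_j+O(h^{n+1})$.

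### 5. Bound on the energy

We use the standard backward error theorem (Ref. [16]; Ref. [17], Theorem IX.7.6). Let a vector field be holomorphic and bounded on $D_r$. On any fixed smaller domain, its explicit Euler step of size $h$ differs by $O(\exp(-c''/h))$ from the time-$h$ flow of a truncated modified field $X$. This field is holomorphic and bounded uniformly in $h$, and the constants depend only on the original bound and the radii. Because $X$ is a linear combination of elementary differentials, it inherits all linear symmetries of the original field.

Apply this to the field $e/h$, and let $\psi_t$ be the flow of $X$. The map $\rho_\theta\circ\psi_h$ preserves $X$ and is $O(\epsilon_*)$-close to $\tilde F$ in $C^1$. Hence $\mathcal E=\tilde\Theta(X)$ satisfies

$$\mathcal E(\tilde F\tilde w)=\mathcal E(\tilde w)+O(\epsilon_*).\tag{B11}$$

It remains to identify $\mathcal E$ at points with $z=O(h^{n+1})$. Consider the curve $\Gamma(t)=V(\psi_t\tilde w)$ in the unscaled variables. It is holomorphic and bounded on a fixed disc around $t=0$, so its derivatives near $t=0$ are bounded.

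By Eq. (B8) and $X_\zeta(Y,0)=0$, the $\zeta$ component of $\psi_t\tilde w$ is $O(h^n)$. By Eq. (B7), rotating this component changes $\Gamma$ by $O(h^{n+1})$. Equations (B6) and (B1) therefore give, for $k=0,\dots,n$,

$$\Gamma(kh)=F^k(y,z)+O(h^{n+1})=(\varphi_{kh}y,0)+O(h^{n+1}).$$

The one-sided difference formula on these $n+1$ nodes yields $\dot\Gamma(0)=(f(y),0)+O(h^n)$. By Eq. (4),

$$\mathcal E=\Theta(\dot\Gamma(0))=-\operatorname{Im}\langle y|f(y)\rangle+O(h^n)=\langle y|\hat H|y\rangle+O(h^n).$$

Summing Eq. (B11) over at most $\epsilon_*^{-1/2}$ steps proves Eq. (18) and completes the proof.
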